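\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}

\title{A Short Analysis of Interior Point Methods\\ with a Gradient Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vladu [STOC '23] showed that a linear function can be minimized over a convex set in $\R^n$ in time $\widetilde O\big((\T+n^2)\sqrt{n\nu}\log(1/\eps)\big)$, given an oracle that returns the gradient of a $\nu$-strongly self-concordant barrier in time $\T$. We give a short proof of this theorem, assuming only textbook facts about self-concordance.

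We run the ordinary short-step method and solve its Newton systems with a single rule: try the full preconditioned step, and if it fails to halve the residual, add a rank-two term to the preconditioner. The analysis rests on an identity: the derivative of the log-excentricity of Dunagan and Harvey along this term is minus one half of the squared residual of the failed step. No line search, case analysis of certificates, or majorization is needed. The resulting bound is slightly stronger than the original, since it does not depend on the excentricity of the initial Hessian.
\end{abstract}

\section{Introduction}

Interior point methods minimize a linear function over a convex set $K\subseteq\R^n$ in $\widetilde O(\sqrt\nu)$ Newton steps, where $\nu$ is the parameter of a barrier for $K$ \cite{NN94}. Each step requires the Hessian of the barrier, which is often much more expensive than its gradient. If only gradients are available, one can rebuild the Hessian by finite differences at every step, for a total of $\widetilde O(n\sqrt\nu)$ queries.

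Vladu \cite{Vla23} proved that $\widetilde O(\sqrt{n\nu})$ queries suffice when the barrier is strongly self-concordant, with only $O(n^2)$ additional work per query. His method carries a preconditioner along the central path and repairs it whenever it performs badly, following Dunagan and Harvey \cite{DH07}. The plan is natural, but its execution is long. Two kinds of failure call for two different repairs, each argument has to be redone for estimated step sizes and products, and the motion of the Hessian is controlled through eigenvalue majorization. We are not aware of a later simplification. This leads to the question:
\begin{center}
\textit{Is there an elementary proof that $\widetilde O(\sqrt{n\nu})$ gradients suffice to follow the central path?}
\end{center}

\subsection{Our Results}

We give such a proof for the main theorem of \cite{Vla23} (Theorem 2 there, stated formally as Theorem 25).

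\begin{thm}[informal]
Let $K\subseteq\R^n$ have a $\nu$-strongly self-concordant barrier whose gradient can be evaluated in time $\T$. Starting near the analytic center, a linear function of polynomially bounded norm can be minimized over $K$ to precision $\eps$ in time $O\big((n^2+\T)\sqrt{n\nu}\,\log(n\nu/\eps)\big)$.
\end{thm}

The formal statement is Theorem~\ref{thm:main}. It includes the original guarantee on the eigenvalues of the matrices involved. It also allows a weaker starting condition and drops an additive term from the running time. As in \cite{Vla23}, the analysis is in exact arithmetic. We do not revisit the application to semidefinite programming. Table~\ref{tab} compares the two proofs.

\begin{table}[h]\small\centering
\begin{tabular}{|l|l|l|}
\hline
Ingredient & \cite{Vla23} & This paper\\ \hline
Inner step size & estimated line search & always $1$\\ \hline
Repair & two certificates, two updates & one update (Lemma~\ref{lem:update})\\ \hline
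Finite differences & two estimators, error propagation & one inequality, \eqref{eq:taylor}\\ \hline
Moving Hessian & majorization, Schur convexity & one derivative (Lemma~\ref{lem:drift})\\ \hline
Relative change in $\mu$ & $\Theta(1/\sqrt{n\nu})$ & the usual $\Theta(1/\sqrt{\nu})$\\ \hline
Starting preconditioner & the identity & Hessian estimate, every $\lceil\sqrt n\rceil$ steps\\ \hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab}
\end{table}

\subsection{Our Techniques}

We keep the overall plan of \cite{Vla23}. A potential $\Phi(Q,H)\ge0$, the logarithm of the excentricity of \cite{DH07}, measures the distance from a preconditioner $Q$ to the inverse of the Hessian $H$. Repairs lower it, and moving along the central path raises it.

\paragraph{One update for every failure.}
Suppose that we are solving $Hx=b$ and the residual is $r$. The step $u=Qr$ leaves the residual $r-w$, where $w=Hu$. With $v=Qw$, we have
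\begin{equation}\label{eq:identity}
\frac{d}{ds}\Big|_{s=0}\Phi\big(Q+s(uu^\top-vv^\top),\,H\big)=-\frac12\norm{r-w}_Q^2 .
\end{equation}
So whenever the step fails to halve the residual, moving $Q$ in this direction lowers $\Phi$ by a constant. We never need to know whether $Q$ was too large or too small. The argument tolerates a one percent error in $w$, so we apply it directly to gradient differences.

\paragraph{Differentiating the potential.}
In the local norm, the gradient of $\Phi$ with respect to $H$ has all its eigenvalues in $[-\frac12,\frac12]$. By Cauchy--Schwarz and strong self-concordance, an ordinary Newton step raises $\Phi$ by at most $\sqrt n$. It therefore causes $O(\sqrt n)$ repairs on average, and there is no reason to shorten it.

\paragraph{Restarting.}
The solver sees its residual only in the $Q$-norm. To make it small in the $H^{-1}$-norm, it needs a number of successful steps that is logarithmic in the worst-case distortion between the two norms. (The inner loop of \cite{Vla23} also has logarithmic length, although this factor is not displayed in its Theorem 25.) To obtain the bound with no such factor, we rebuild $Q$ from $O(n)$ gradients every $\lceil\sqrt n\rceil$ Newton steps, which keeps the distortion below $2^{O(\sqrt n)}$. Even the first rebuild is affordable, because a strongly self-concordant barrier on a bounded set always has $\nu\ge n/4$ (Lemma~\ref{lem:nu}).

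\subsection{Related Work}

\paragraph{Adaptive preconditioners.}
The potential, and the idea that each iteration improves either the residual or the preconditioner, are due to Dunagan and Harvey \cite{DH07}. The function $\Phi$ is also known as the S-divergence between $Q$ and $H^{-1}$ \cite{Sra16}. Using it along the central path, with finite differences and additive bounds on the growth of the preconditioner, is due to Vladu \cite{Vla23}. Our update direction is known as well: it is the relative gradient direction with which Li \cite{Li18,Li24} fits preconditioners to random Hessian-vector products. Learning curvature from unsuccessful steps also appears in \cite{JJM23,Gao26}. We have not seen the identity \eqref{eq:identity} or Lemma~\ref{lem:nu} in earlier work.

\paragraph{Lazy Hessians.}
Recomputing a Hessian only periodically is an old device. See \cite{DCJ23} for a modern analysis and \cite{MP26,ZCLZ26} for recent bounds, which concern functions with Lipschitz Hessians.

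\paragraph{Barriers and cutting planes.}
Strong self-concordance was introduced by Laddha, Lee and Vempala \cite{LLV20} for the analysis of random walks. When $\nu=\widetilde O(n)$, the running time matches that of the cutting plane method of \cite{JLSW20} up to logarithmic factors, with a different oracle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For $A\succ0$ we write $\norm{x}_A=\sqrt{x^\top Ax}$. The symbol $\norm{\cdot}$ denotes the Euclidean or spectral norm, and $\norm{\cdot}_F$ denotes the Frobenius norm. Throughout, $K\subseteq\R^n$ is closed and convex with nonempty interior, $\phi$ is a barrier for $K$, and $H_y=\nabla^2\phi(y)\succ0$. A preconditioner is a matrix $Q\succ0$ meant to approximate an \emph{inverse} Hessian.

\subsection{The Potential}

Let $Q,H\succ0$, and let $\lambda_1,\dots,\lambda_n>0$ be the eigenvalues of $QH$. Define
\[
\Phi(Q,H)=\log\det\frac{I+QH}{2}-\frac12\log\det(QH)=\sum_{i=1}^n\log\frac{\lambda_i^{1/2}+\lambda_i^{-1/2}}{2}\ \ge\ 0 .
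\]
In the notation of \cite{Vla23} this is $\log\mathcal E(QH)$. We also use the \emph{distortion} $\chi(Q,H)=\max_i\max\{\lambda_i,1/\lambda_i\}$. It is the least number $\chi$ such that $Q\preceq\chi H^{-1}$ and $Q^{-1}\preceq\chi H$.

\subsection{Barriers and the Central Path}

\begin{defn}[\cite{LLV20}]
A $C^3$ function $\phi:\inter K\to\R$ that tends to infinity at $\partial K$ is a \emph{$\nu$-strongly self-concordant barrier} if, for all $y\in\inter K$ and $h\in\R^n$,
\begin{equation}\label{eq:ssc}
\Big\lVert H_y^{-1/2}\Big(\frac{d}{dt}\Big|_{t=0}H_{y+th}\Big)H_y^{-1/2}\Big\rVert_F\le2\norm{h}_{H_y}
\qquad\text{and}\qquad
\norm{\nabla\phi(y)}_{H_y^{-1}}^2\le\nu .
\end{equation}
\end{defn}

We fix such a $\phi$ and set $g_\mu(y)=\ip cy/\mu+\phi(y)$ for $\mu>0$. Since $\phi$ is in particular a $\nu$-self-concordant barrier, the following textbook facts apply. They are the only outside results that we use.

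\begin{lem}[{\cite[Theorems 4.1.5, 4.1.6, 4.1.11, 4.1.13, 4.2.6, 4.2.7]{Nes04}}]\label{lem:std}
Let $y\in\inter K$.
\begin{enumerate}
\item If $\norm{x}_{H_y}\le\rho<1$, then $y+x\in\inter K$ and $(1-\rho)^2H_y\preceq H_{y+x}\preceq(1-\rho)^{-2}H_y$.
\item If $\norm{\nabla\phi(y)}_{H_y^{-1}}<1$, then $K$ is bounded.
\item If $K$ is bounded, then $g_\mu$ has a unique minimizer $y_\mu$. If moreover $\norm{\nabla g_\mu(y)}_{H_y^{-1}}\le\lambda<1$, then
\[
\norm{y-y_\mu}_{H_y}\le\frac{\lambda}{1-\lambda},\qquad
\ip cy-\min_{z\in K}\ip cz\le\mu\Big(\nu+\frac{(\lambda+\sqrt\nu)\lambda}{1-\lambda}\Big).
\]
\end{enumerate}
\end{lem}

For $\rho\le1/5$, both factors in part 1 lie within $3\rho$ of $1$. Integrating the Hessian along a segment therefore gives, whenever $\norm{x}_{H_y},\norm{x'}_{H_y}\le\rho\le1/5$,
\begin{equation}\label{eq:taylor}
\norm{\nabla\phi(y+x')-\nabla\phi(y+x)-H_y(x'-x)}_{H_y^{-1}}\le3\rho\,\norm{x'-x}_{H_y}.
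\end{equation}

From now on $K$ is bounded, as it will be under the hypothesis of Theorem~\ref{thm:main}. The Frobenius bound in \eqref{eq:ssc} enters only through the next two lemmas, which we prove in Section~\ref{sec:det}.

\begin{lem}\label{lem:drift}
If $\norm{x}_{H_y}\le1/2$, then $\Phi(Q,H_{y+x})\le\Phi(Q,H_y)+\sqrt n$ for every $Q\succ0$.
\end{lem}

\begin{lem}\label{lem:nu}
Every $\nu$-strongly self-concordant barrier for a bounded set $K\subseteq\R^n$ has $\nu\ge n/4$.
\end{lem}

Call $y$ \emph{$\mu$-centered} if $\norm{\nabla g_\mu(y)}_{H_y^{-1}}\le1/10$. We use the usual short-step lemma, whose proof is recalled in Appendix~\ref{app}.

\begin{lem}\label{lem:newton}
Let $\delta=1/(30\sqrt\nu)$. If $y$ is $\mu$-centered and $\norm{\nabla g_\mu(y)+H_yx}_{H_y^{-1}}\le1/100$, then $\norm{x}_{H_y}\le0.11$, and $y+x$ is $\mu'$-centered for every $\mu'\in[\mu/(1+\delta),\mu]$.
\end{lem}

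Let $\mu_\star=\eps/(2\nu)$. The \emph{$\eps$-condition number} of \cite{Vla23} is
\[
\kappa_\star=4\sup_{\mu\ge\mu_\star}\max\big\{\norm{H_{y_\mu}},\norm{H_{y_\mu}^{-1}}\big\}.
\]
As in that paper, the algorithm is given $\nu$ and a number $\kappa\ge\kappa_\star$. By Lemma~\ref{lem:std}, a $\mu$-centered point $y$ has $\norm{y-y_\mu}_{H_y}\le1/9$, and hence
\begin{equation}\label{eq:kappa}
\kappa^{-1}I\preceq H_y\preceq\kappa I\qquad\text{whenever $y$ is $\mu$-centered for some $\mu\ge\mu_\star$.}
\end{equation}

\section{Learning a Preconditioner from a Failed Step}

The following lemma is the core of the proof. It is a quantitative form of \eqref{eq:identity} that allows an inexact product $w\approx Hu$.

\begin{lem}\label{lem:update}
Let $Q,H\succ0$ and $r,w\in\R^n$, and put $u=Qr$ and $v=Qw$. Suppose that
\[
\norm{w-Hu}_{H^{-1}}\le\tfrac1{100}\norm{u}_H\qquad\text{and}\qquad\norm{r-w}_Q>\tfrac12\norm{r}_Q .
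\]
Then the matrix
\begin{equation}\label{eq:update}
Q'=Q+\frac{uu^\top-vv^\top}{100\,\norm{r-w}_Q^2}
\end{equation}
satisfies $0\prec Q'\preceq2Q$, and
\[
\Phi(Q',H)\le\Phi(Q,H)-\tfrac1{300},\qquad Q'\preceq Q+H^{-1},\qquad Q'^{-1}\preceq Q^{-1}+H .
\]
\end{lem}

\begin{proof}
Replacing $(Q,H,r,w)$ by $(I,Q^{1/2}HQ^{1/2},Q^{1/2}r,Q^{1/2}w)$ is a change of basis that preserves the statement. So does multiplying $r$ and $w$ by a common positive scalar. We may thus assume that $Q=I$ and $\norm{r-w}=1$. Then $u=r$, $v=w$, $\norm r\le2$ and $\norm w\le3$.

The first hypothesis gives $0.99\norm r_H^2\le\ip rw\le6$. Hence $\norm r_H\le2.5$ and $\norm w_{H^{-1}}\le3$, and the error $z=r-H^{-1}w$ has $\norm z_H\le0.03$. The matrix $\Delta=Q'-I=\frac1{100}(rr^\top-ww^\top)$ is the symmetric part of $\frac1{100}(r-w)(r+w)^\top$. So $\norm\Delta_F\le1/20$, which gives $0\prec Q'\preceq2I$.

As a function of $Q$, the potential equals $\log\det(Q+H^{-1})-\frac12\log\det Q$ plus a constant. Let $M=(I+H^{-1})^{-1}$. Apply concavity of $\log\det$ to the first term, and $\log(1+s)\ge s-s^2$ (valid for $|s|\le\frac12$) to the second:
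\[
\Phi(Q',H)-\Phi(I,H)\le\tr\big((M-\tfrac12I)\Delta\big)+\tfrac12\norm\Delta_F^2
\le\tfrac1{100}(r-w)^\top(M-\tfrac12I)(r+w)+\tfrac1{800}.
\]
Since $r+w=M^{-1}w+z$, we have $(M-\frac12I)(r+w)=-\frac12(r-w)+Mz$. Since $M\preceq I$ and $M\preceq H$, we have $(r-w)^\top Mz\le\norm{r-w}\,\norm z_H\le0.03$. The potential therefore changes by at most $\frac1{100}(-0.5+0.03)+\frac1{800}<-\frac1{300}$.

Finally, Cauchy--Schwarz gives $rr^\top\preceq9H^{-1}$ and $ww^\top\preceq9H$. Hence $Q'\preceq I+\frac1{100}rr^\top\preceq I+H^{-1}$, and
\[
Q'^{-1}\preceq\Big(I-\frac{ww^\top}{100}\Big)^{-1}=I+\frac{ww^\top}{100-\norm w^2}\preceq I+H .\qedhere
\]
\end{proof}

\section{Newton Steps from Gradient Differences}

In this section we fix $y\in\inter K$ and write $H=H_y$. Given a parameter $\Lambda\ge1$, we replace the map $x\mapsto Hx$ by
\[
F(x)=\frac{\nabla\phi(y+\tau x)-\nabla\phi(y)}{\tau},\qquad\tau=\frac1{300\Lambda}.
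\]
By \eqref{eq:taylor} with $\rho=1/300$, the map $F$ is defined on the ball $\mathcal B=\{x:\norm x_H\le\Lambda\}$ and satisfies
\begin{equation}\label{eq:F}
\norm{F(x')-F(x)-H(x'-x)}_{H^{-1}}\le\tfrac1{100}\norm{x'-x}_H\qquad\text{for all }x,x'\in\mathcal B .
\end{equation}
As $F(0)=0$, this implies $\norm x_H\le\frac{100}{99}\norm{F(x)}_{H^{-1}}$ on $\mathcal B$. Algorithm~\ref{alg:solve} approximately solves $F(x)=b$. It keeps track of the exact residual of this equation, so errors do not accumulate.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\Procedure{Solve}{$y,Q,b,\Lambda$}
\State $x\gets0$, \ $r\gets b$
\While{$\norm r_Q>1/(200\sqrt\Lambda)$}
\State $u\gets Qr$, \ $w\gets F(x+u)-F(x)$
\If{$\norm{r-w}_Q\le\frac12\norm r_Q$}
\State $x\gets x+u$, \ $r\gets r-w$\Comment{step}
\Else
\State replace $Q$ by the matrix $Q'$ of \eqref{eq:update}\Comment{update}
\State \textbf{if} $\norm r_Q>\norm b_Q$ \textbf{then} $x\gets0$, \ $r\gets b$\label{line:reset}\Comment{keep the better of $x$ and $0$}
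\EndIf
\EndWhile
\State\Return $(x,Q)$
\EndProcedure
\end{algorithmic}
\caption{Computing a Newton step.}\label{alg:solve}
\end{algorithm}

\begin{lem}\label{lem:solve}
Suppose that $\norm b_{H^{-1}}\le1/10$ and $\chi(Q,H)+300\,\Phi(Q,H)\le\Lambda$. Then Algorithm~\ref{alg:solve} queries only points of $\inter K$ and returns $x$ with $\norm{b-Hx}_{H^{-1}}\le1/100$. Each of its updates satisfies the conclusions of Lemma~\ref{lem:update}. If there are $m$ updates, it runs for $O(m+\log(2\Lambda))$ iterations, each using $O(1)$ gradient queries and $O(n^2)$ operations.
\end{lem}

\begin{proof}
We claim that the following hold at every test of the loop condition:
\[
x\in\mathcal B,\qquad r=b-F(x),\qquad\norm r_Q\le\norm b_Q,\qquad\chi(Q,H)+300\,\Phi(Q,H)\le\Lambda .
\]
They hold initially. Given them, $\chi(Q,H)\le\Lambda$, so $\norm r_Q\le\sqrt\Lambda/10$, and both $\norm r_{H^{-1}}$ and $\norm u_H$ are at most $\Lambda/10$. Also $\norm x_H\le\frac{100}{99}\norm{b-r}_{H^{-1}}\le\Lambda/2$. Thus $x+u\in\mathcal B$, and a step preserves the claim. For an update, \eqref{eq:F} shows that Lemma~\ref{lem:update} applies. So $\chi$ rises by at most $1$, while $300\,\Phi$ falls by at least $1$. Line~\ref{line:reset} restores $\norm r_Q\le\norm b_Q$, which proves the claim.

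Since $\Phi\ge0$, the number $m$ of updates is finite. The quantity $\norm r_Q$ starts at no more than $\sqrt\Lambda/10$. Each step at least halves it, each update at most doubles it, and line~\ref{line:reset} can only lower it. Hence there are at most $m+1+\log_2(20\Lambda)$ steps.

At termination $\norm r_{H^{-1}}\le\sqrt\Lambda\,\norm r_Q\le1/200$, so $\norm x_H\le\frac{100}{99}\norm{b-r}_{H^{-1}}\le0.11$. By \eqref{eq:F}, we conclude that $\norm{b-Hx}_{H^{-1}}\le\norm r_{H^{-1}}+\frac1{100}\norm x_H\le1/100$.
\end{proof}

We also need to build a preconditioner from scratch.

\begin{lem}\label{lem:estimate}
If $\kappa^{-1}I\preceq H\preceq\kappa I$, then $n+1$ gradient queries and $O(n^3)$ operations suffice to compute a matrix $Q=\textsc{Estimate}(y)$ with $\chi(Q,H)\le2$. In particular, $\Phi(Q,H)\le n$.
\end{lem}

\begin{proof}
Let $\sigma=1/(6n\kappa^3)$, and let $A$ have columns $(\nabla\phi(y+\sigma e_i)-\nabla\phi(y))/\sigma$. By \eqref{eq:taylor} with $\rho=\sigma\sqrt\kappa$, each column of $A-H$ has $H^{-1}$-norm at most $3\sigma\kappa$, and so Euclidean norm at most $3\sigma\kappa^{3/2}$. Hence $\norm{A-H}\le1/(2\kappa)$. The matrix $S=(A+A^\top)/2$ therefore satisfies $\frac12H\preceq S\preceq\frac32H$, and we return $Q=S^{-1}$.
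\end{proof}

\section{Path Following with a Learned Preconditioner}

\subsection{The Method}

Algorithm~\ref{alg:path} is the standard short-step method with \textsc{Solve} as its linear system solver. Its parameters are
\[
\delta=\frac1{30\sqrt\nu},\qquad k=\lceil\sqrt n\,\rceil,\qquad D=\min\{2^k,\kappa^2\},\qquad\Lambda=1000\,nD .
\]
We call one pass through its outer loop an \emph{epoch}.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\State $y\gets y_0$, \ $Q\gets\textsc{Estimate}(y_0)$, \ $\mu\gets\max\{\mu_\star,\,30\norm c_Q\}$
\While{$\mu>\mu_\star$}
\State $Q\gets\textsc{Estimate}(y)$
\For{$j=1,\dots,k$}
\State $(x,Q)\gets\textsc{Solve}(y,Q,-\nabla g_\mu(y),\Lambda)$
\State $y\gets y+x$, \ $\mu\gets\max\{\mu_\star,\,\mu/(1+\delta)\}$
\EndFor
\EndWhile
\State\Return $y$
\end{algorithmic}
\caption{Following the central path.}\label{alg:path}
\end{algorithm}

\begin{lem}\label{lem:epoch}
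If $y$ is $\mu$-centered at the start of an epoch, then it is $\mu$-centered after each of the $k$ Newton steps. The epoch uses $O(n)$ gradient queries and $O(n^3)$ operations, and all its preconditioners satisfy $\norm Q,\norm{Q^{-1}}\le1000\,n\kappa$.
\end{lem}

\begin{proof}
Let $H_j$ be the Hessian at the $j$th call to \textsc{Solve}. We show by induction on $j$ that the hypotheses of Lemma~\ref{lem:solve} hold at this call. Suppose that they held at all earlier calls of the epoch.

By Lemmas~\ref{lem:solve} and~\ref{lem:newton}, all iterates so far are centered and all moves have local norm at most $0.11$. In particular, the hypothesis on $b$ holds. Consecutive Hessians agree within a factor of $2$ by Lemma~\ref{lem:std}, and any two agree within a factor of $\kappa^2$ by \eqref{eq:kappa}. So $H_1,\dots,H_j$ agree within a factor of $D$.

Let $m$ count the updates made so far in the epoch. The potential started at no more than $n$ (Lemma~\ref{lem:estimate}). It rose by at most $\sqrt n$ in each of the $j-1<\sqrt n$ moves (Lemma~\ref{lem:drift}), and fell by at least $1/300$ in each update (Lemma~\ref{lem:update}). Hence
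\begin{equation}\label{eq:budget}
m+300\,\Phi(Q,H_j)\le600\,n .
\end{equation}
If $m_i$ of the updates were made in call $i$, then Lemmas~\ref{lem:estimate} and~\ref{lem:update} also give
\begin{equation}\label{eq:growth}
Q\preceq2H_1^{-1}+\sum_im_iH_i^{-1},\qquad Q^{-1}\preceq2H_1+\sum_im_iH_i .
\end{equation}
Thus $\chi(Q,H_j)\le(m+2)D$, and by \eqref{eq:budget},
\[
\chi(Q,H_j)+300\,\Phi(Q,H_j)\le(600n+2)D\le\Lambda .
\]
This completes the induction, and \eqref{eq:budget} and \eqref{eq:growth} remain true throughout call $j$.

The epoch therefore makes at most $600n$ updates. Since $\log\Lambda=O(\sqrt n)$, its calls to \textsc{Solve} take $O(n+k\log\Lambda)=O(n)$ iterations in total. Adding the cost of \textsc{Estimate} gives the stated cost. The bounds on $\norm Q$ and $\norm{Q^{-1}}$ follow from \eqref{eq:growth} and \eqref{eq:kappa}.
\end{proof}

We can now prove the main theorem.

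\begin{thm}\label{thm:main}
Let $\phi$ be a $\nu$-strongly self-concordant barrier for $K\subseteq\R^n$ whose gradient can be evaluated in time $\T$. Let $y_0\in\inter K$ satisfy $\norm{\nabla\phi(y_0)}_{H_{y_0}^{-1}}\le1/20$, and put $\gamma=\norm c_{H_{y_0}^{-1}}$. Given $\eps>0$ and $\kappa\ge\kappa_\star$, Algorithm~\ref{alg:path} returns $y\in\inter K$ with $\ip cy\le\min_{z\in K}\ip cz+\eps$ in time
\[
O\Big(\sqrt{\nu n}\,\log\Big(2+\frac{\nu\gamma}{\eps}\Big)\cdot(n^2+\T)\Big).
\]
All preconditioners, the Hessians at all queried points, and the inverses of these matrices have eigenvalues $O(n\kappa)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:std}, $K$ is bounded. The point $y_0$ is $\mu$-centered for every $\mu\ge20\gamma$, so \eqref{eq:kappa} and Lemma~\ref{lem:estimate} apply to it. The first preconditioner thus has $\gamma/\sqrt2\le\norm c_Q\le\sqrt2\gamma$, and the initial value $\mu_0$ of $\mu$ satisfies $20\gamma\le\mu_0\le\mu_\star+43\gamma$. By Lemma~\ref{lem:epoch}, every iterate is centered. The output is $\mu_\star$-centered, so by Lemma~\ref{lem:std} and $\nu\ge1/4$ its error is at most $2\nu\mu_\star=\eps$.

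Let $L=\log(2+\nu\gamma/\eps)$. The parameter $\mu$ reaches $\mu_\star$ after $O(\sqrt\nu L)$ Newton steps, that is, after $O(1+\sqrt{\nu/n}\,L)$ epochs. By Lemma~\ref{lem:nu}, this is $O(\sqrt{\nu/n}\,L)$. Each epoch takes time $O(n(n^2+\T))$, which gives the running time.

The bound on the preconditioners is in Lemma~\ref{lem:epoch}. Every query is within local distance $1/5$ of a centered iterate, so the bound on the Hessians follows from \eqref{eq:kappa} and Lemma~\ref{lem:std}.
\end{proof}

\paragraph{Recovering the original statement.}
Theorem 25 of \cite{Vla23} assumes $\norm{\nabla\phi(y_0)}_{H_{y_0}^{-1}}\le1/(20\sqrt n)$ and states the running time
\[
O\Big(\big(\log\mathcal E(H_{y_0})+\sqrt{\nu n}\log\tfrac{n\nu}\eps\big)(n^2+\T)\Big),
\]
with eigenvalues bounded by $(\kappa_\star n\nu\log\frac1\eps)^{O(1)}$. Such a bound presupposes a scale for $c$, since multiplying $c$ and $\eps$ by the same factor does not change the problem. The scale is fixed in Lemma 24 of \cite{Vla23}, where $y_0$ is centered for some $\mu=n^{O(1)}$. This implies $\gamma\le n^{O(1)}$. As $\log\mathcal E\ge0$, the original statement follows from Theorem~\ref{thm:main} with $\kappa=\kappa_\star$.

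In particular, any barrier with $\nu=\widetilde O(n)$ gives time $\widetilde O((n^3+n\T)\log(1/\eps))$. This is the case that \cite{Vla23} applies to the universal and entropic barriers.

\subsection{Determinant Proofs}\label{sec:det}

It remains to prove the two lemmas that use strong self-concordance. Each of them differentiates a log-determinant and applies Cauchy--Schwarz.

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
As a function of $H$, the potential equals $\log\det(Q^{-1}+H)-\frac12\log\det H$ plus a constant. For $H=H_{y+sx}$ with $s\in[0,1]$, and $\dot H=dH/ds$, we get
\[
\frac{d}{ds}\Phi(Q,H)=\tr\big(G\cdot H^{-1/2}\dot HH^{-1/2}\big),\qquad\text{where }G=H^{1/2}(Q^{-1}+H)^{-1}H^{1/2}-\tfrac12I .
\]
The eigenvalues of $G$ lie in $[-\frac12,\frac12]$, so $\norm G_F\le\sqrt n/2$. By \eqref{eq:ssc}, the derivative is at most $\sqrt n\,\norm x_H$. By Lemma~\ref{lem:std}, $\norm x_H\le2\norm x_{H_y}\le1$. Integrating over $s$ proves the lemma.
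\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nu}]
Let $p$ be a point of $K$ of largest Euclidean norm, so that $p$ maximizes $\ip p\cdot$ over $K$. For $t\ge1$, let $z_t$ minimize $\phi(z)-t\ip pz$, and write $H=H_{z_t}$. Part 3 of Lemma~\ref{lem:std}, with $c=-p$ and $\lambda=0$, gives $\ip p{p-z_t}\le\nu/t$. If $\norm h_H<1$, then $z_t\pm h\in K$, so the parallelogram law gives
\[
\norm h^2\le\norm p^2-\norm{z_t}^2\le2\ip p{p-z_t}\le2\nu/t .
\]
Hence $H\succeq\frac t{2\nu}I$, and $\log\det H\ge n\log\frac t{2\nu}$.

On the other hand, differentiating $\nabla\phi(z_t)=tp$ gives $H\dot z_t=\nabla\phi(z_t)/t$, so $\norm{\dot z_t}_H\le\sqrt\nu/t$. By \eqref{eq:ssc},
\[
\frac d{dt}\log\det H=\tr\big(H^{-1/2}\dot HH^{-1/2}\big)\le\frac{2\sqrt{n\nu}}t .
\]
Thus $n\log\frac t{2\nu}\le\log\det H_{z_1}+2\sqrt{n\nu}\log t$ for all $t\ge1$. Letting $t\to\infty$ gives $n\le2\sqrt{n\nu}$.
\end{proof}

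\appendix

\section{Proof of Lemma~\ref{lem:newton}}\label{app}

\begin{proof}
We have $\norm x_{H_y}=\norm{H_yx}_{H_y^{-1}}\le0.1+0.01$. Let $y'=y+x$. By \eqref{eq:taylor},
\[
\norm{\nabla g_\mu(y')}_{H_y^{-1}}\le0.01+3(0.11)^2<0.05 ,
\]
so Lemma~\ref{lem:std} gives $\norm{\nabla g_\mu(y')}_{H_{y'}^{-1}}\le0.05/0.89<0.06$. Write $\mu'=\mu/(1+s)$ with $0\le s\le\delta$, and note that $\delta\le1/15$ because $\nu\ge1/4$. Since $\nabla g_{\mu'}=(1+s)\nabla g_\mu-s\nabla\phi$,
\[
\norm{\nabla g_{\mu'}(y')}_{H_{y'}^{-1}}\le\tfrac{16}{15}\cdot0.06+\delta\sqrt\nu=0.064+\tfrac1{30}<\tfrac1{10}.\qedhere
\]
\end{proof}

\end{document}
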